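\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Inv}{\operatorname{Inv}}

\begin{document}
\title[Quantum to classical formulas]{Quantum to classical formulas for arbitrary Schubert classes on isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the three-pointed genus zero Gromov--Witten invariants of Grassmannians of types $B$, $C$, $D$, for all Schubert classes and degrees, through classical equivariant intersection numbers of three Schubert varieties in a larger flag variety, evaluated at multiples of roots of unity. One such number suffices in type $C$, and at most two in types $B$ and $D$. We also determine the Schubert classes whose invariants all reduce, equivariantly, to single classical numbers on $G/B$ itself.
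\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $N$ with a non-degenerate skew-symmetric or symmetric form. Its isotropic subspaces of dimension $k$ form an \emph{isotropic Grassmannian} $X=G/P$, with $G$ of type $C_n$, $B_n$ or $D_n$. We assume $k<n$, and $k\le n-2$ in type $D_n$. The quantum cohomology ring of $X$ has a basis of Schubert classes $\sigma^u$, and its structure constants are the Gromov--Witten invariants $\langle\sigma^u,\sigma^v,\sigma^w\rangle_d$. Let $\mathcal S$ be the tautological subbundle. Leung and Li \cite{LL2} proved that for $\sigma^u=c_p(\mathcal S^*)$ each invariant is a single classical intersection number on $G/B$, and that it vanishes for $d\ge3$. We remove the restriction on $u$. In type $C$ the result reads as follows.

\medskip
\noindent\textbf{Quantum to classical formula for $IG(k,2n)$} (Theorem \ref{roots}). {\itshape For $1\le d\le k$ there are a symplectic flag variety $Y$, a value $\zeta$ of its equivariant parameters and a constant $C\neq0$ such that
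\begin{equation}\label{formula}
\langle[X_1],[X_2],[X_3]\rangle_d=\frac1C\int_Y[\Omega_1]\,[\Omega_2]\,[\Omega_3]\;\Big|_{\zeta}
\end{equation}
for all Schubert varieties $X_1,X_2,X_3$ that satisfy the dimension constraint. Here $\Omega_i\subset Y$ is a Schubert variety constructed from $X_i$ alone.}
\medskip

Identities between quantum and classical numbers were obtained for ordinary and maximal isotropic Grassmannians by Buch, Kresch and Tamvakis \cite{BKT1}, using Buch's kernel and span of a curve \cite{Bu}. Chaput, Manivel and Perrin \cite{CMP1} extended them to cominuscule varieties, and Buch and Mihalcea \cite{BM} to equivariant $K$-theory. For lines see \cite{CP,BCX}. For our $X$ and arbitrary classes, the closest work is \cite{BKT2}, where curves are counted on a variety of kernel--span pairs. That variety is in general not homogeneous, so the cycles in it are not Schubert varieties. The same paper reduces the degree one symplectic invariants to $IG(k+1,2n+2)$, under a restriction on the classes.

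We say that a Schubert variety has a \emph{base line} if all its members contain a common line. In section \ref{prelim} we attach to $(u,v,w;d)$ a class $\Xi(u,v,w;d)$, which records the equivariant invariants of the three Schubert varieties for all choices of three torus-fixed flags. The classes of degree $d=0$ attached to $G/B$ are called \emph{classical}. Put
\[
u_0=\begin{cases}s_{n-1}s_ns_{n-1}\cdots s_k&\text{in type }C_n,\\
s_{k-1}s_ns_{n-1}\cdots s_k&\text{in type }D_n,\\
s_{k-1}s_{k+1}s_k&\text{in type }B_n.\end{cases}
\]

\medskip
\noindent\textbf{Main Theorem.} {\itshape Let $X$ be as above. In {\upshape(2)} and {\upshape(3)}, let $k\ge2$ in types $B$ and $D$.
\begin{enumerate}
\item Suppose that $X$ has type $C$, or that no $X_i$ has a base line. Then $\langle[X_1],[X_2],[X_3]\rangle_d$ vanishes for $d>k$ and is given by \eqref{formula} for $1\le d\le k$, with $Y$ of the same Lie type as $X$. Every other invariant is a linear combination of at most two invariants, each of this kind or of degree zero, with coefficients depending only on $X$ and the degrees.
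\item If no reduced word of $u$ ends with a reduced word of $u_0$, then $\Xi(u,v,w;d)$ is classical for all $v,w,d$. In particular $\langle\sigma^u,\sigma^v,\sigma^w\rangle_d=\int_{G/B}\sigma^{u'}\sigma^{v'}\sigma^{w'}$ for explicit $u',v',w'\in W$.
\item For every other $u$, some $\Xi(u,v,w;d)$ is not even a non-negative combination of classical classes.
\end{enumerate}}
\medskip

Part (2) contains the reduction in \cite{LL2}. In types $C$ and $D$ it applies to every $u$ in $\langle s_1,\dots,s_{n-1}\rangle$. In type $C$ these classes are the Schur polynomials $s_\lambda(\mathcal S^*)$ with $\lambda$ in the $k\times(n-k)$ rectangle. Part (3) shows that (2) is sharp.

For (1) we write the invariant as a residue, and recover the residue from a sum over fixed points. The use of roots of unity is suggested by the Vafa--Intriligator formula \cite{ST}. Part (2) rests on the reduction steps of \cite{LL1,HL}, which extend Knutson's descent-cycling \cite{Kn}. We steer them by a minuscule coweight, as suggested by Peterson's isomorphism \cite{LS}. For (3) we study invariant cycles in $(G/B)^3$, of the kind used in \cite{BK}.

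Section 2 contains the notation and the reduction steps. Part (1) is proved in section 3, and parts (2) and (3) in section 4.

\section{Preliminary results}

\subsection{Notations}
Let $T\subset B\subset G$, the Weyl group $W$ and its subsets $W_P$, $W^P$ be as usual. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\alpha_n=\epsilon_n$, $2\epsilon_n$ or $\epsilon_{n-1}+\epsilon_n$. Put $\Inv(u)=\{\beta>0:u\beta<0\}$. Its simple roots are the \emph{descents} of $u$. For $F=gB$ let $X^u(F)=g\overline{Bw_0uP/P}$, a Schubert variety of codimension $\ell(u)$.

Let $\varepsilon=1$ in the symplectic case and $\varepsilon=-1$ in the orthogonal case. Write $X(j)$ for the Grassmannian of isotropic $j$-planes. The space $\Mor_d$ of maps of degree $d$ from $\mathbb P^1$ to a flag variety is smooth, irreducible and dense in $\overline M_{0,3}$ \cite{KP}. For $X=X(k)$ its dimension is $\dim X+d\delta$, where $\delta=N-k+\varepsilon$. The \emph{dimension constraint} says that the codimensions of the three Schubert varieties add up to this number. The marked points are represented by vectors $t_1,t_2,t_3\in\C^2$ with sum zero. We write $\e$ for the Euler class.

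\subsection{Preliminaries}\label{prelim}
For any $G/P$, let $\Xi(u_1,u_2,u_3;d)\in H_G^*((G/B)^3)$ be the push-forward of the fundamental class of the irreducible variety
\[
\{(f,F_1,F_2,F_3)\in\overline M_{0,3}(G/P,d)\times(G/B)^3:\ f(t_i)\in X^{u_i}(F_i)\}.
\]
Under the dimension constraint it is the Gromov--Witten invariant. In general its restrictions to the $T$-fixed points are the equivariant invariants. For $G/B$ we write $\Xi_B$, with the degree in the coroot lattice, and we put $\Xi_B=0$ in non-effective degrees. The \emph{classical} classes are the $\Xi_B(u_1,u_2,u_3;0)$. They include $0$.

Push-pull along the $\mathbb P^1$-fibrations of the first factor acts as follows, for the various simple reflections $s$:
\begin{equation}\label{left}
\Xi(u,v,w;d)\longmapsto\Xi(su,v,w;d)\ \text{ if }su<u,\quad\text{and }0\text{ otherwise}.
\end{equation}

The next two statements are the geometric forms of the reduction rule of \cite{LL1,HL} and of the Peterson--Woodward comparison formula.

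\begin{lemma}\label{step}
Let $\alpha$ be a simple root and $m=\langle\alpha,\lambda\rangle$. Suppose that $\alpha$ is a descent of exactly $r$ of $u,v,w$. If $r<m+1$, then $\Xi_B(u,v,w;\lambda)=0$. If $r=m+1$, it equals the class $\Xi$ of the image of $(u,v,w;\lambda)$ on $G/P_\alpha$, where $P_\alpha$ is the minimal parabolic subgroup of $\alpha$.
\end{lemma}
\begin{proof}
For $g:\mathbb P^1\to G/P_\alpha$, the sections of the pulled back tangent bundle surject onto $H^1(g^*\mathfrak p_\alpha)$. Hence for general $g$ the pulled back $\mathbb P^1$-bundle is $\mathbb F_0$ or $\mathbb F_1$. Lifts of degree $\lambda$ are its sections of self-intersection $m$, which form an open subset of $\mathbb P^{m+1}$. Each descent prescribes one general point on the section. So the map between the two incidence varieties is dominant, with general fibre open in $\mathbb P^{m+1-r}$.
\end{proof}

Let $\lambda_B$ be the lift of $d$ that pairs to $0$ or $-1$ with all positive roots of $W_P$. Let $P'\subset P$ be given by those with pairing $0$, and let $\omega_{P'}$ be the longest element of $W_{P'}$. Woodward \cite{Wo} proved that the lifts of degree $\lambda_B$ of a general map of degree $d$ are identified, by evaluation at $t_3$, with a translate of $P'/B$ in the fibre $P/B$. A general translate of $X^{\omega_{P'}}$ meets it in one point. Therefore
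\begin{equation}\label{PW}
\Xi(u,v,w;d)=\Xi_B(u,v,w\omega_{P'};\lambda_B)\qquad(u,v,w\in W^P).
\end{equation}

\section{Invariants of Grassmannians of classical types: arbitrary classes}

In this section $\gamma_i=[X_i]$ are Schubert classes that satisfy the dimension constraint in a degree $d\ge1$.

\subsection{A residue formula}
The variety of triples $\Sigma\supset H\subset\Sigma'$, with $\Sigma,\Sigma'\in X$ and $\dim H=k-1$, has relative dimension $\delta$ over $X$ if $\varepsilon=-1$, and $\delta-1$ if $\varepsilon=1$. Write $\gamma\mapsto\gamma^+$ for the push-pull operator it defines.

\begin{lemma}\label{plus}
Let $\varepsilon=-1$. If $X_1$ has no base line, then $\gamma_1^+=0$. Otherwise $\gamma_1^+$ is the class of a Schubert variety without a base line.
\end{lemma}
\begin{proof}
Let $X_1$ be $B$-stable, let $F_1$ be the $B$-stable line, and take a general triple with $\Sigma\in X_1$. If $F_1\subset\Sigma$, then $F_1\not\perp\Sigma'$, and we recover $H=\Sigma'\cap F_1^\perp$ and $\Sigma=H+F_1$ from $\Sigma'$. This gives the second claim.

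Now let $F_1\not\subset\Sigma$. If $F_1\perp H$, the stabilizer of $H$ in $B$ acts on the quadric of isotropic $k$-planes containing $H$ through a Borel subgroup, whose only fixed point is $H+F_1\ne\Sigma$. If $F_1\not\perp H$, the stabilizer of $\Sigma'$ in $B$ acts on its hyperplanes through a Borel subgroup, whose only fixed point is $\Sigma'\cap F_1^\perp\ne H$. In both cases the fibre over $\Sigma'$ is infinite.
\end{proof}

For $d\le k$ put $a=k-d$. Let $A$ be the tautological bundle on $X(a)$, let $V'=A^\perp/A$, and let $\pi$ be the projection to $X(a)$ from the variety of pairs $A\subset\Sigma$ with $\Sigma\in X$. Let $x_1,\dots,x_d$ be the Chern roots of $U^*$, for a formal bundle $U$ of rank $d$. Put
\[
c(U)=\e(U^*\otimes V'),\qquad h_i(U)=\pi_*\frac{\gamma_i}{\e(U^*\otimes\Sigma/A)}.
\]
These are symmetric Laurent polynomials over $H^*(X(a))$. Since $V$ is trivial, all exponents in $h_i$ lie in $[-N,-d]$. All exponents in $ch_3=\pi_*(\gamma_3\,\e(U^*\otimes A^\perp/\Sigma))$ lie in $[0,N-d]$. Let $\Res g$ be the coefficient of $(x_1\cdots x_d)^{-1}$ in $\frac1{d!}\,g\prod_{i\ne j}(x_i-x_j)$, and put
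\[
J_d=\int_{X(a)}\Res(c\,h_1h_2h_3).
\]

\begin{prop}\label{residue}
If $\varepsilon=-1$, assume that $X_2$ and $X_3$ have no base line. Then $\langle\gamma_1,\gamma_2,\gamma_3\rangle_d=0$ for $d>k$. For $d\le k$ we have
\[
J_d=\langle\gamma_1,\gamma_2,\gamma_3\rangle_d+m\,\langle\gamma_1^+,\gamma_2,\gamma_3\rangle_{d-1},
\]
where $m$ depends only on $X$ and $d$, and $m=0$ if $\varepsilon=1$.
\end{prop}
\begin{proof}
Call a subset of $X^3$ \emph{small} if its dimension is less than $\dim X+d\delta$. For $\emptyset\ne I\subset\{1,2,3\}$, let $\Gamma_I$ be the closure of the set of triples $(\Sigma_i)$ for which some $f\in\Mor_{d-|I|}$ has $f(t_i)=\Sigma_i$ for $i\notin I$, and $\dim f(t_i)\cap\Sigma_i\ge k-1$ for $i\in I$. It is irreducible or empty, of dimension at most $\dim X+d\delta$, and it is small if $\varepsilon=1$. If it is not small, then $\int_{\Gamma_I}\gamma_1\times\gamma_2\times\gamma_3$ is a fixed multiple of the invariant of degree $d-|I|$ with $\gamma_i^+$ in place of $\gamma_i$ for $i\in I$. By Lemma \ref{plus} this vanishes unless $I=\{1\}$.

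Let $d>k$ and $f\in\Mor_d$. Then $f^*\mathcal S$ has a subbundle $\mathcal S'$ of corank one and degree at least $2-d$. If $\mathcal S'^\perp/\mathcal S'$ is trivial, enlarge $\mathcal S'$ by the constant line given by $f(t_1)$. Otherwise enlarge it by a line subbundle of positive degree, which is necessarily isotropic. Thus $(f(t_i))$ lies in $\Gamma_{\{2,3\}}$, in $\Gamma_{\{1,2,3\}}$, or in a fixed small set. So the invariant is zero.

Let $d\le k$. Consider the smooth variety of tuples $(A,\Sigma_1,\Sigma_2,\Sigma_3,U)$, where $A\subset\Sigma_i$ and $U$ is a $d$-plane in $\bigoplus\Sigma_i/A$. By the push-forward formula for Grassmann bundles, $J_d$ is the integral of $\e(U^*\otimes V')\gamma_1\gamma_2\gamma_3$ over it. Let $D$ be the zero scheme of the sum map $U\to V'$. Its expected dimension is $\dim X+d\delta$.

On $D$ the projections $U\to\Sigma_i/A$ are the values at $t_i$ of a pencil $\phi:U\otimes\mathcal O(-1)\to V'\otimes\mathcal O$. The image of $\phi$ is isotropic, because a binary quadratic form with three zeros vanishes. The open subscheme $D^\circ$ where $\phi$ is everywhere injective is thus isomorphic to the open subscheme of $\Mor_d$ where $f^*\mathcal S\cong\mathcal O^a\oplus\mathcal O(-1)^d$. Orthogonal sums of lines, conics and a constant map show that it is non-empty. So $D^\circ$ contributes $\langle\gamma_1,\gamma_2,\gamma_3\rangle_d$. It remains to show that $D\setminus D^\circ$ maps into the union of the $\Gamma_I$ and a small set.

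Suppose that $\phi$ has generic rank $d-j$, and rank $d-j-e_i$ at $t_i$. Let $\tau\ge\sum e_i$ be the length of the torsion of its cokernel. Its kernel has no summand $\mathcal O(-1)$, hence has degree at most $-2j$. So $A$ and the saturated image define a map $f'$ to $X(k-j)$ of degree at most $d-2j-\tau$, with $\dim f'(t_i)\cap\Sigma_i\ge k-j-e_i$. The members of $X$ containing a given isotropic $(k-j)$-plane depend on $g(j)=j(N-2k)+j(j+\varepsilon)/2$ parameters. Hence the triples $(\Sigma_i)$ depend on at most
\[
\dim X+j(k-j)-g(j)+(d-2j-\tau)(\delta+j)+\sum_i\big(e_i(k-j-e_i)+g(j+e_i)\big)
\]
parameters. This equals $\dim X+d\delta$ minus
\[
j(k-d+2j+\tau+\varepsilon)+\Big(\tau-\sum_i e_i\Big)\delta+\sum_i \frac{e_i(e_i+\varepsilon)}2 .
\]
All terms are non-negative. They vanish together only if $j=0$, $\tau=\sum e_i$ and all $e_i\le1$. In that case the point lies in $D^\circ$ or maps to some $\Gamma_I$.
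\end{proof}

\subsection{Three Schubert varieties}
Let $d\le k$, and fix an odd integer $M>\max(2N,d(d+1)/2)$. Let $E_1,E_2,E_3$ be copies of $\C^M$, indexed modulo $3$. Form the orthogonal sum
\[
\widetilde V=V\oplus\bigoplus_{i}(E_i\oplus E_i^*),
\]
with $E_i$ and $E_i^*$ isotropic and dual to each other. Let $\mathbb T$ be the product of the diagonal tori of the $GL(E_i)$. At the point $\zeta$, the equivariant Chern roots of $E_i^*$ are the $M$-th roots of unity multiplied by the integer $i\in\{1,2,3\}$.

Let $Y$ be the variety of isotropic flags $K_0\subset\dots\subset K_5$ in $\widetilde V$ with the same dimensions as
\begin{gather*}
A\subset A+L_1\subset A+L_1+U_3\subset A+L_1+U_3+L_2\\
\subset A+E_1+U_3+L_2\subset A+E_1+U_3+E_2 .
\end{gather*}
Here $A\in X(a)$, the subspaces $L_1\subset E_1$ and $L_2\subset E_2$ have codimension $d$, and $U_3\subset E_3$ has dimension $d$. These particular flags form a subvariety $Y_0$, the product of $X(a)$ and three Grassmannians.

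Let $\nu_i$ be the cocharacter of $\mathbb T$ with weight $0$ on $E_i$, weight $2$ on $E_{i+1}$ and weight $-1$ on $E_{i+2}$. Let $Y_i$ be the component of its fixed locus that contains $Y_0$. It is the product of two of the three Grassmannians and a variety $Y_i'$ of isotropic flags in $V\oplus E_i\oplus E_i^*$. For $i=1,2$ these flags are $A\subset A'\subset A''$, of dimensions $a$, $a+M-d$, $a+M$. For $i=3$ they are $A\subset A'$, of dimensions $a$, $k$. Define $\Omega_i'\subset Y_i'$ by
\begin{align*}
&\dim A'\cap E_i\ge M-d,\quad A''\subset E_i+\Sigma\ \text{ for some }\Sigma\in X_i&&(i=1,2),\\
&A'\subset E_3+\Sigma\ \text{ for some }\Sigma\in X_3&&(i=3).
\end{align*}
Let $\Omega_i^0\subset Y_i$ be the preimage of $\Omega_i'$. For $i=1$ we further require $U_3$ to lie in a $\mathbb T$-stable Schubert variety $\Omega_\rho$, where $\rho=(d-1,\dots,1)$ if $\varepsilon=1$ and $\rho=(d,\dots,1)$ if $\varepsilon=-1$. Finally put
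\[
\Omega_i=\overline{\{y\in Y:\ \lim_{s\to0}\nu_i(s)y\in\Omega_i^0\}}.
\]
This set is irreducible and stable under a Borel subgroup containing $\mathbb T$. So it is a Schubert variety.

\begin{thm}\label{roots}
We have $\int_Y[\Omega_1][\Omega_2][\Omega_3]\big|_\zeta=C\,J_d$. The non-zero constant $C$ depends only on $X,d,M$ and is given in \eqref{const}.
\end{thm}
\begin{proof}
Write $\mathsf S(K)$ for $S^2K^*$ if $\varepsilon=1$, and for $\Lambda^2K^*$ if $\varepsilon=-1$. Let $\omega(K)$ be the Euler class of the other one of these two bundles.

\emph{Fixed points.} Let $\mathbb S\cong(\C^*)^3$ be the subtorus that scales each $E_i$, by a character $r_i$. Then $Y_0$ is a component of $Y^{\mathbb S}$. Let $e_{ij}$ be the value of $\dim K_j\cap E_i$ on $Y_0$. An $\mathbb S$-fixed flag in $\Omega_{i-1}$ has $\dim K_j\cap E_i\ge e_{ij}$. An $\mathbb S$-fixed flag in $\Omega_{i+1}$ has $\dim K_j\cap E_i+\dim K_j\cap E_{i+2}^*\le e_{ij}$. Hence the $\mathbb S$-fixed points of $\bigcap\Omega_i$ lie in $Y_0$, and only $Y_0$ contributes to the localization formula.

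The components of $Y_0^{\mathbb T}$ are copies of $X(a)$. They are indexed by decompositions $E_i=L_i\oplus U_i$ into coordinate subspaces, with $\dim U_i=d$.

\emph{Normal weights.} Near $Y_i$, the variety $\Omega_i$ is the preimage of $\Omega_i^0$ in the attracting set of $Y_i$. So $[\Omega_i]$ restricts to $[\Omega_i^0]$ times the Euler class of the $\nu_i$-negative part of $TY$. The weights of $r_1,r_2,r_3$ under $(\nu_1,\nu_2,\nu_3)$ are
\[
(0,-1,2),\qquad(2,0,-1),\qquad(-1,2,0).
\]
Thus $r_i-r_{i+1}$ and $-r_i-r_{i+1}$ are negative for exactly two of the cocharacters. Every other non-zero character in $TY$ is negative for exactly one, and its Euler class cancels against the denominator of the localization formula.

Let $(D_0,\dots,D_5)=(A,L_1,U_3,L_2,U_1,U_2)$. Up to a filtration,
\[
TY=\bigoplus_{p<q}\Hom(D_p,D_q)\oplus\Hom(K_5,V'\oplus L_3\oplus L_3^*)\oplus\mathsf S(K_5).
\]
The surviving summands are therefore the three spaces $E_i^*\otimes E_{i+1}^*$, together with
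\[
L_2^*\otimes U_1,\qquad U_3^*\otimes E_2,\qquad (L_1^*\otimes E_3)\oplus(U_1^*\otimes L_3).
\]

\emph{The classes $[\Omega_i']$.} Let $i=1,2$. Choosing in turn $\Sigma\in X$, a subspace $L\subset E_i$ of codimension $d$, spaces $L\subset A'\subset A''\subset E_i+\Sigma$, and $A\subset A'$ gives a tower of flag bundles over $X$. Its part over $X_i$ maps birationally onto $\Omega_i'$. The fixed locus over our copy of $X(a)$ is the variety of pairs $A\subset\Sigma$. The normal bundles in the tower and in $Y_i'$ are, respectively,
\begin{gather*}
\Hom(A,E_i)\oplus\Hom(L_i,U_i)\oplus\Hom(U_i,\Sigma/A),\\
\Hom(A,E_i)\oplus\Hom(L_i,U_i)\oplus\Hom(E_i,V/A)\oplus\mathsf S(E_i).
\end{gather*}
By localization, $[\Omega_i']$ restricts to $\e(E_i^*\otimes V/A)\,\e(\mathsf S(E_i))\,h_i(U_i)$.

For $i=3$ use the tower $A\subset A'\subset E_3+\Sigma$. The two normal bundles are
\begin{gather*}
\Hom(A,U_3)\oplus\Hom(A\oplus U_3,L_3)\oplus\Hom(U_3,\Sigma/A),\\
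\Hom(A,U_3)\oplus\Hom(A\oplus U_3,L_3\oplus L_3^*)\oplus\Hom(U_3,V'\oplus A^*)\oplus\mathsf S(U_3).
\end{gather*}
So $[\Omega_3']$ restricts to $\e((A\oplus U_3)^*\otimes E_3^*)\,(ch_3)(U_3)/\omega(U_3)$.

\emph{Evaluation at $\zeta$.} If a line bundle has first Chern class $x$, its tensor products with $E_i$ and $E_i^*$ have Euler classes $x^M-i^M$ and $x^M+i^M$. The Chern roots of $A$ and $V/A$ satisfy $x^N=0$. Since $M$ is odd, no two roots of $E_i^*$ add up to zero. Hence
\begin{align*}
C_0={}&\e(U_3^*\otimes E_2)\,\e(L_1^*\otimes E_3)\,\e((A\oplus U_3)^*\otimes E_3^*)\\
&\times\prod_{i=1}^3\e(E_i^*\otimes E_{i+1}^*)\prod_{i=1}^2\e(E_i^*\otimes V/A)\,\e(\mathsf S(E_i))
\end{align*}
is a non-zero number, the same for all fixed components. Our integral is $C_0$ times
\[
\sum_{U_1,U_2,U_3}\frac{[\Omega_\rho]|_{U_3}}{\omega(U_3)}\cdot
\frac{\e(L_2^*\otimes U_1)}{\e(L_2^*\otimes U_2)}\cdot
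\frac{\e(U_1^*\otimes L_3)}{\e(U_3^*\otimes L_3)}\cdot
\frac{\int_{X(a)}h_1(U_1)h_2(U_2)(ch_3)(U_3)}{\e(L_1^*\otimes U_1)}.
\]

As a polynomial in the roots of $U_3^*$, the class $[\Omega_\rho]$ is the Schur polynomial $s_\rho$ plus terms of lower degree. Moreover $\omega=s_\rho$ if $\varepsilon=1$, and $\omega=2^ds_\rho$ if $\varepsilon=-1$. By the dimension constraint the last numerator is homogeneous of degree $-d^2$, so the last fraction has degree $-dM$. Multiplying all roots by a primitive $M$-th root of unity permutes the index set of the sum. Since $|\rho|<M$, the lower terms of $[\Omega_\rho]$ contribute zero. So the first fraction may be replaced by $1$ or $2^{-d}$.

A symmetric polynomial $g$ of degree at most $M-d$ in each variable satisfies the Lagrange formula \cite{CL}
\[
g(U)=\sum_{U_i}\frac{\e(U^*\otimes L_i)}{\e(U_i^*\otimes L_i)}\,g(U_i).
\]
Indeed these polynomials form a space of dimension $\binom Md$, in which the fractions are dual to the evaluations. Apply this to $ch_3$ with $i=3$, and to $(x_1\cdots x_d)^Mh_2$ with $i=2$. Note that $d(M-d)$ is even. Without its first factor, the sum becomes
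\[
2^{-dM}\int_{X(a)}\sum_{U_1}\frac{(c\,h_1h_2h_3)(U_1)}{\e(U_1^*\otimes L_1)}.
\]
If $x_1,\dots,x_d$ are the roots of $U_1^*$, then
\[
\e(U_1^*\otimes L_1)^{-1}=M^{-d}x_1\cdots x_d\prod_{i\ne j}(x_i-x_j).
\]
All exponents in the product of this with $ch_1h_2h_3$ have absolute value less than $M$. So summing over the roots of unity extracts $\Res(ch_1h_2h_3)$. This proves the theorem, with
\begin{equation}\label{const}
C=2^{-dM}C_0\ \text{ if }\varepsilon=1,\qquad C=2^{-d(M+1)}C_0\ \text{ if }\varepsilon=-1.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of part {\upshape(1)} of the Main Theorem]
The first claim follows from Lemma \ref{plus}, Proposition \ref{residue} and Theorem \ref{roots}.

Let $\varepsilon=-1$, and let $s\in W$ be the shortest element with $s\epsilon_1=-\epsilon_1$. It is an involution. By \cite{CMP2}, $\sigma^s\star\sigma^u$ equals $\sigma^{su}$ times a power of the quantum parameter, with indices read modulo $W_P$. So replacing $u,v$ by $su,sv$ preserves the invariant, up to a shift of the degree. Now $X^u$ has a base line exactly when $-u^{-1}\epsilon_1\in\{\epsilon_1,\dots,\epsilon_k\}$, and then $X^{su}$ has none. We may thus assume that $X_2$ and $X_3$ have no base line. By Proposition \ref{residue}, a non-zero invariant of positive degree is then $J_d-m\langle\gamma_1^+,\gamma_2,\gamma_3\rangle_{d-1}$. The first term is the right side of \eqref{formula}. The second invariant has degree zero or is covered by the first claim.
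\end{proof}

\section{Invariants of Grassmannians of classical types: formulas on $G/B$}

\subsection{Reductions}
\begin{thm}\label{reduction}
Let $\mu$ be a minuscule fundamental coweight, dual to $\alpha_l$. Let $u,v,w\in W^P$ and $x\in W_P$, and suppose that $ux$ has no descent other than $\alpha_l$. Put $\nu=\mu-x^{-1}\lambda_B$. If $\nu\notin W\mu$, then $\Xi(u,v,w;d)=0$. Otherwise let $z$ be the shortest element with $\nu=z\mu$. Then
\[
\Xi(u,v,w;d)=\Xi_B(ux,\ vz,\ w\omega_{P'}xz;\ 0)
\]
if right multiplication by $z$ shortens both $v$ and $w\omega_{P'}x$ by $\ell(z)$, and $\Xi(u,v,w;d)=0$ if not.
\end{thm}
\begin{proof}
For each root $\beta$ of $W_P$, exactly $\langle\beta,\lambda_B\rangle+1$ of the roots $u\beta$ and $w\omega_{P'}\beta$ are negative. So for every $y\in W_P$ and every simple root of $W_P$, the datum $(uy,v,w\omega_{P'}y;y^{-1}\lambda_B)$ has $r=m+1$ in Lemma \ref{step}. By \eqref{PW} and induction on $\ell(y)$,
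\begin{equation}\label{lift}
\Xi(u,v,w;d)=\Xi_B(uy,v,w\omega_{P'}y;\,y^{-1}\lambda_B).
\end{equation}

Take $y=x$. More generally, consider $\Xi_B(ux,v',w';\mu-\nu')$ and a simple root $\alpha$ with $\langle\alpha,\nu'\rangle<0$. By Lemma \ref{step} the class vanishes, unless $\langle\alpha,\nu'\rangle=-1$ and $\alpha$ is a descent of both $v'$ and $w'$. In that case it equals $\Xi_B(ux,v's_\alpha,w's_\alpha;\mu-s_\alpha\nu')$. Repeat until $\nu'$ is dominant. Since $\mu$ is minuscule, $\mu-\nu'$ is then zero or not effective.
\end{proof}

\begin{proof}[Proof of part {\upshape(2)} of the Main Theorem]
The hypothesis says that $\Inv(u_0)\not\subset\Inv(u)$. We use that $\Inv(u)$ is closed under sums, and under subtraction of positive roots of $W_P$.

In type $C$ the hypothesis gives $u(\epsilon_k+\epsilon_n)>0$. Let $x$ fix $\epsilon_1,\dots,\epsilon_k$ and send $\epsilon_{k+i}$ to $-\epsilon_{n+1-i}$. Theorem \ref{reduction} applies with $l=n$.

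In types $B$ and $D$, if $u(\epsilon_{k-1}-\epsilon_{k+1})>0$, the theorem applies with $x=s_{k-1}\cdots s_1$ and $l=1$. Otherwise, in type $D$, one of $u(\epsilon_k\pm\epsilon_n)$ is positive. Take $x$ as in type $C$, with the signs of $x\epsilon_{k+1}$ and $x\epsilon_n$ chosen so that $ux\alpha_k>0$ and $x\in W$. The theorem applies with $l=n-1$ or $l=n$.

In type $B$ there remains the case $u(\alpha_k+\alpha_{k+1})>0$, that is, $u=s_j\cdots s_k$. By \eqref{left}, the coefficients of the non-equivariant class of $\Xi$ are invariants with an insertion $c_p(\mathcal S^*)$. For $d\ge3$ they vanish \cite{LL2}, and so does the effective cycle $\Xi$. For $d=1$ we have $\lambda_B=\alpha_k^\vee$, and Lemma \ref{step} applies with $m=2$.

For $d=2$ we have $\lambda_B=\epsilon_{k-1}+\epsilon_k$. Use \eqref{lift} with $y=s_{k+1}\cdots s_n$, so that $\alpha_n$ is the only descent of $uy$. Each of the following uses of Lemma \ref{step} gives the stated reduction or shows that the class is zero. The steps along $z=(s_k\cdots s_{n-1})(s_{k-1}\cdots s_{n-2})$ change the degree to $\epsilon_{n-1}+\epsilon_n$. Since $z\alpha_{n-1}=\alpha_{k-1}$, only the third element now has the descent $\alpha_{n-1}$. Move that descent to the first element. As $uys_{n-1}\alpha_n>0$, the step at $\alpha_n$ changes the degree to $\alpha_{n-1}^\vee$. The step at $\alpha_{n-1}$ then changes it to zero.
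\end{proof}

\subsection{The obstruction}
We prove part (3). By \eqref{left} it suffices to treat $u=u_0$. Let $\sigma^v=\sigma^w$ be the point class. Let $d=1$ in type $C$, and $d=2$ otherwise. The variety $X^{u_0}(F)$ depends only on a partial flag $F$, and is given by
\begin{align*}
&\Sigma\cap F_{n-1}\ne0&&\text{in type }C,\\
&\Sigma^\perp\cap F_{k-1}\ne0,\quad\Sigma\cap F_{n-1}\ne0&&\text{in type }D,\\
&\Sigma^\perp\cap F_{k-1}\ne0,\quad\Sigma\cap F_{k+1}^\perp\ne0&&\text{in type }B.
\end{align*}
Let $\mathcal F$ be the variety of triples $(F,\Sigma_2,\Sigma_3)$. Let $Z\subset\mathcal F$ be the closure of the set of triples $(F,f(t_2),f(t_3))$ with $f\in\Mor_d$ and $f(t_1)\in X^{u_0}(F)$.

Take such a pair $(f,F)$ general, and put $\Sigma_i=f(t_i)$ and $A=\Sigma_2\cap\Sigma_3$. Then $f(t)/A=t\otimes U$, where $\dim U=d$ and $H=\C^2\otimes U$ is non-degenerate in $A^\perp/A$. The form on $H$ is the determinant tensored with a form on $U$. Put $U_i=t_i\otimes U$. The pairing of $\Sigma_1$ with the smallest space of $F$ has rank $k-d$, and $A$ is general in $\Sigma_1$. So that space contains a subspace $A^*$ dual to $A$. Write $V=(A\oplus A^*)\perp H\perp Q$. The largest space of $F$ is $A^*\oplus F'$, with $F'\subset H\oplus Q$. Put $F''=F'\cap Q$.

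In type $C$ we have $F'=U_1\oplus F''$, where $\dim Q=2(n-k)$ and $\dim F''=n-k-1$. Let $\ell=t_1\otimes y$ span $U_1$.

In types $B$ and $D$ we have $F_{k-1}=A^*\oplus\C\eta_1$, with $\eta_1\in U_1^\perp\setminus U_1$. The space $U_1\cap F'^\perp$ is spanned by one vector $\ell=t_1\otimes y$. Since $U_2$ is general, $F'$ projects onto $\ell^\perp\cap H$, and $\eta_1$ projects to $p=t_1\otimes y'$ with $y,y'$ a basis of $U$. Put $q=t_2\otimes y$. Then $F'$ is spanned by $F''$ and
\[
\eta_1=p+p',\qquad\eta_2=\ell+c_0,\qquad\eta_3=q+q',
\]
with $p',q',c_0\in Q$. As $F'$ is isotropic, $p',q'$ are isotropic with $(p',q')\ne0$, and $c_0$ and $F''$ are isotropic in $Q_0=Q\cap\langle p',q'\rangle^\perp$. In type $B$ we have $F''=0$. In type $D$ we may take $c_0=0$.

In all types $\Sigma_1$ is determined by $(F,\Sigma_2,\Sigma_3)$, through $\ell$ or $p$. Hence $\Xi$ is a positive multiple of the pull-back of $[Z]$.

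\begin{lemma}\label{torus}
A general point of $Z$ is fixed by a torus for which the restriction of $[Z]$ to the point is non-zero.
\end{lemma}
\begin{proof}
We need a torus without weight zero on the conormal space. Write $\mathfrak n(\cdot)$ for the nilradical of a stabilizer. A conormal vector is a triple $(\phi_1,\phi_2,\phi_3)$ in $\mathfrak n(F)\oplus\mathfrak n(\Sigma_2)\oplus\mathfrak n(\Sigma_3)$. Its sum is zero, because $Z$ is $G$-stable. Also $\phi_1\in\mathfrak n(\Sigma_1)$, because moving $F$ by the stabilizer of $\Sigma_1$ keeps the point in $Z$.

Let one factor of the torus scale $A$ and $A^*$. A vector of weight zero then has $\phi_i\in\C t_i^2\oplus(U_i\otimes Q)$, where $t_i^2\in\mathfrak{sl}(\C^2)$. The $t_i^2$ are independent, so $\phi_i\in U_i\otimes Q$. It suffices to show that $\phi_1=0$. In type $C$, add a maximal torus of $Sp(Q)$ that preserves $F''$. It has no weight zero on $U_1\otimes Q$.

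In types $B$ and $D$, add the cocharacter with weight $1$ on $\C^2\otimes y$, $q'$ and $c_0$, with weight $-1$ on $\C^2\otimes y'$, $p'$ and $c_0^*$, and with weight $0$ on the orthogonal complement. Here $c_0^*\in Q_0$ is an isotropic vector dual to $c_0$, or zero if $c_0=0$. This cocharacter fixes our point. Weight zero means that $\phi_1=p\wedge c+\ell\wedge c'$, with $c\in\langle q',c_0\rangle$ and $c'\in\langle p',c_0^*\rangle$. Now $\phi_1F'\subset\C\eta_1$. Comparing weights gives $\phi_1\eta_3=\phi_1\eta_2=0$. The first equation gives $c=0$ and $(c',q')=0$. The second gives $(c',c_0)=0$. So $\phi_1=0$.
\end{proof}

\begin{proof}[Proof of part {\upshape(3)} of the Main Theorem]
Suppose that $\Xi=\sum m_j[Z_j]$ with $m_j>0$, where $Z_j$ is the locus of triples of flags for which three given Schubert varieties of $G/B$ meet. Push-pull along any $\mathbb P^1$-fibration of a factor that is contracted in $\mathcal F$ kills $\Xi$. By effectivity it kills each $[Z_j]$. So each $Z_j$ is the preimage of a subvariety of $\mathcal F$. By Lemma \ref{torus}, one of these subvarieties contains a general point of $Z$, and so equals $Z$.

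Thus for every $(F,\Sigma_2,\Sigma_3)\in Z$ there is a Borel subgroup $B'$, namely the stabilizer of a common point of the three Schubert varieties, such that
\begin{equation}\label{borel}
(b_1F,b_2\Sigma_2,b_3\Sigma_3)\in Z\qquad\text{for all }b_1,b_2,b_3\in B'.
\end{equation}
We use the following property of $Z$. On it $\dim(\Sigma_2+\Sigma_3)\le k+d$, and in case of equality some member of $X^{u_0}(F)$ lies between $\Sigma_2\cap\Sigma_3$ and $\Sigma_2+\Sigma_3$.

In type $C$ take a general point. For $\xi\in\mathfrak b'$ and small $s$, the space $e^{s\xi}\Sigma_2+\Sigma_3$ meets $F_{n-1}$ in a line $\C\ell(s)$, with $\ell(0)=\ell$. Then $\ell'(0)\equiv-\xi(t_2\otimes y)$ modulo $A+H$. So $(\xi(t_2\otimes y),c)=0$ for all $c\in Q\cap F''^\perp$. Equivalently, the element $(t_2\otimes y)\cdot c$ of $S^2V=\mathfrak g$ lies in $\mathfrak b'^\perp$, the nilradical of $\mathfrak b'$. The same holds with $t_3$ in place of $t_2$. Choose $c,c'\in Q\cap F''^\perp$ with $(c,c')\ne0$. Then the Killing form pairs $(t_2\otimes y)\cdot c$ and $(t_3\otimes y)\cdot c'$ non-trivially, a contradiction.

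In types $B$ and $D$ take the point above with $c_0=0$. It is a limit of general points, so it lies in $Z$. Put $F_{k+1}=A^*+\langle\eta_1,\ell,\eta_3\rangle$, so that $F_{k+1}^\perp=F_{k+1}\oplus Q_0$. For $\xi\in\mathfrak b'$, the space $e^{s\xi}\Sigma_2+\Sigma_3$ meets $F_{k+1}^\perp$ in a line $\C\ell(s)$. This line is isotropic, and in type $D$ it lies in $F_{n-1}$. Again $\ell'(0)\equiv-\xi q$ modulo $A+H$.

So the $Q_0$-components of $\mathfrak b'q$ form an isotropic subspace, which in type $D$ lies in $F''$. In type $B$ the dimension of $Q_0$ is odd, and in type $D$ it equals $2\dim F''+2$. Hence some non-isotropic $c\in Q_0$ is orthogonal to $\mathfrak b'q$. Then $q\wedge c\in\mathfrak b'^\perp$, so $b=\exp(q\wedge c)$ lies in $B'$.

The line $bF_{k-1}\cap A^\perp$ is spanned by $b\eta_1$. Its $H$-component $p-\frac12(p,q)(c,c)\,q$ is not isotropic. But by \eqref{borel}, $b\eta_1$ is orthogonal to an isotropic plane of $H$, so its $H$-component lies in that plane. This is a contradiction.
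\end{proof}

\subsection{Remarks}
The right side of \eqref{formula} is an equivariant number evaluated at complex parameters, so the formula is not a positive rule. Part (3) concerns equivariant identities for the group $G$ itself. It does not exclude non-equivariant identities on larger flag varieties, such as those in \cite{BKT2}. We do not know whether a uniform identity of that kind exists for all Schubert classes.

\begin{thebibliography}{99}
\bibitem{BK} P. Belkale, J. Kiers, \emph{Extremal rays in the Hermitian eigenvalue problem for arbitrary types}, Transform. Groups 25 (2020).
\bibitem{Bu} A.S. Buch, \emph{Quantum cohomology of Grassmannians}, Compositio Math. 137 (2003), 227--235.
\bibitem{BCX} A.S. Buch, L. Chen, W. Xu, \emph{K-theoretic Gromov--Witten invariants of line degrees on flag varieties}, arXiv:2409.09580.
\bibitem{BKT1} A.S. Buch, A. Kresch, H. Tamvakis, \emph{Gromov--Witten invariants on Grassmannians}, J. Amer. Math. Soc. 16 (2003), 901--915.
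\bibitem{BKT2} A.S. Buch, A. Kresch, H. Tamvakis, \emph{Quantum Pieri rules for isotropic Grassmannians}, Invent. Math. 178 (2009), 345--405.
\bibitem{BM} A.S. Buch, L.C. Mihalcea, \emph{Quantum K-theory of Grassmannians}, Duke Math. J. 156 (2011), 501--538.
\bibitem{CMP1} P.-E. Chaput, L. Manivel, N. Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces}, Transform. Groups 13 (2008), 47--89.
\bibitem{CMP2} P.-E. Chaput, L. Manivel, N. Perrin, \emph{Affine symmetries of the equivariant quantum cohomology ring of rational homogeneous spaces}, Math. Res. Lett. 16 (2009), 7--21.
\bibitem{CP} P.-E. Chaput, N. Perrin, \emph{On the quantum cohomology of adjoint varieties}, Proc. Lond. Math. Soc. 103 (2011), 294--330.
\bibitem{CL} W.Y.C. Chen, J.D. Louck, \emph{Interpolation for symmetric functions}, Adv. Math. 117 (1996), 147--156.
\bibitem{HL} Y. Huang, C. Li, \emph{On equivariant quantum Schubert calculus for $G/P$}, arXiv:1506.00872.
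\bibitem{KP} B. Kim, R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in: Symplectic geometry and mirror symmetry, World Scientific, 2001, 187--201.
\bibitem{Kn} A. Knutson, \emph{Descent-cycling in Schubert calculus}, Experiment. Math. 10 (2001), 345--353.
\bibitem{LS} T. Lam, M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010), 49--90.
\bibitem{LL1} N.C. Leung, C. Li, \emph{Classical aspects of quantum cohomology of generalized flag varieties}, Int. Math. Res. Not. 2012, no. 16, 3706--3722.
\bibitem{LL2} N.C. Leung, C. Li, \emph{Quantum Pieri rules for tautological subbundles}, Adv. Math. 248 (2013), 279--307; arXiv:1308.4298.
\bibitem{ST} B. Siebert, G. Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. 1 (1997), 679--695.
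\bibitem{Wo} C.T. Woodward, \emph{On D. Peterson's comparison formula for Gromov--Witten invariants of $G/P$}, Proc. Amer. Math. Soc. 133 (2005), 1601--1609.
\end{thebibliography}
\end{document}
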